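# On the Krull dimension of Iwasawa algebras in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact $p$-adic Lie group, $p$ odd, whose Lie algebra is split semisimple of rank $r$. We show that the Krull dimension of $\mathbf Q_p\otimes\mathbf Z_p[[G]]$ is $\frac12\dim G+O(r^{3/2})$. We compute it exactly when all simple factors have rank at most two.

**Résumé.** Soit $G$ un groupe de Lie $p$-adique compact, $p$ impair, d'algèbre de Lie semi-simple déployée de rang $r$. La dimension de Krull de $\mathbf Q_p\otimes\mathbf Z_p[[G]]$ vaut $\frac12\dim G+O(r^{3/2})$. Nous la calculons exactement lorsque les facteurs simples sont de rang au plus deux.

**Contents**

1. Notation and reminders
2. A dimension inequality for affinoid enveloping algebras
3. The Krull dimension of the Iwasawa algebra

## Introduction

Let $p$ be an odd prime, $K=\mathbf Q_p$, and $G$ a compact $p$-adic Lie group. Two noetherian algebras are attached to $G$:

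1. the algebra $\mathbf F_p[[G]]$;
2. the algebra $KG=K\otimes\mathbf Z_p[[G]]$, whose finitely generated modules are dual to the admissible Banach representations of $G$.

The Krull dimension of a module is defined inductively. One sets $\operatorname{Kdim}0=-1$. For $a\ge0$, one has $\operatorname{Kdim}M\le a$ if, in every descending chain of submodules, almost all factors have Krull dimension less than $a$.

It is an open problem to compute the Krull dimension of these algebras for semisimple $G$. We study it for $KG$. Suppose that the Lie algebra $\mathfrak g$ of $G$ is split semisimple of rank $r$, and let $\mathfrak b$ be a Borel subalgebra. Let $h(\mathfrak g)$ be the greatest length of a chain of primitive ideals in $U(\mathfrak g\otimes\overline K)$. We prove that
$$\dim\mathfrak b+r\ \le\ \operatorname{Kdim}KG\ \le\ \dim\mathfrak b+h(\mathfrak g).$$
The bounds coincide when all simple factors have rank at most two. For example, the Krull dimension is $8$ for $Sp_4(\mathbf Z_p)$ and $10$ for $G_2(\mathbf Z_p)$. In general they differ by $O(r^{3/2})$, so for $SL_s(\mathbf Z_p)$ the Krull dimension is asymptotic to $s^2/2$.

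For enveloping algebras in characteristic $0$, Levasseur proved that $\operatorname{Kdim}U(\mathfrak g)=\dim\mathfrak b$ [Le02]. Ardakov and Grojnowski extended this to affinoid enveloping algebras [AG].

In characteristic $p$, Ardakov proved that $\operatorname{Kdim}\mathbf F_p[[G]]\ge\dim\mathfrak b+r$, with equality for $SL_2$ and $SL_3$ [Ar]. Ardakov and Brown conjectured equality for all split semisimple groups [AB]. See Timmins [Ti] for later progress.

In mixed characteristic, Ardakov and Wadsley showed that a nonzero canonical dimension of a $KG$-module is at least $h^\vee-1$, where $h^\vee$ is the dual Coxeter number of the simple Lie algebra $\mathfrak g$ ([AW], extended in [AJ]). This gives $\operatorname{Kdim}KG\le\dim G-h^\vee+2$, the best published upper bound that we know. It is $9$ for $Sp_4$, $12$ for $G_2$, and $s^2-s+1$ for $SL_s$.

One cannot simply apply [AG], because an infinite chain of $KG$-modules may become stationary over every affinoid completion. The main point is Theorem 2.1: the canonical dimension of an affinoid module, minus half the dimension of the nilpotent orbit attached to its annihilator, does not increase on subquotients. Consequently each step down in Krull dimension either lowers this difference or changes the orbit.

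We do not determine the exact value when a simple factor has rank three or more, and we prove nothing about $\mathbf F_p[[G]]$.

## 1. Notation and reminders

### 1.1 Notation

Let $\mathbf G$ be the split simply connected group over $\mathbf Z_p$ with generic Lie algebra $\mathfrak g$, and put $\mathfrak g_0=\operatorname{Lie}\mathbf G$. Let $X$ be the flag variety over $K$ and $N=\dim X$. Thus $\dim\mathfrak g=2N+r$ and $\dim\mathfrak b=N+r$. The letter $V$ always denotes a nonzero finite-dimensional $\mathfrak g$-module.

Put $U=U(\mathfrak g)$ and $S=\operatorname{Sym}\mathfrak h$, where $\mathfrak h$ is the Cartan algebra. We identify the centre $Z$ of $U$ with $S^W$. A prime ideal $\lambda$ of $S$, not necessarily maximal, defines a weight with values in its residue field $k(\lambda)$. It is *dominant* if no positive coroot takes a negative integer value on it, and *regular* if no coroot vanishes on it. We write $R=S_\lambda$, and $M_\lambda=M\otimes_ZR$ for a $Z$-module $M$.

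### 1.2 Grade

Let $\Lambda$ be an Auslander–Gorenstein ring. For a finitely generated module put $E^iM=\operatorname{Ext}^i_\Lambda(M,\Lambda)$. The *grade* $j(M)$ is the least $i$ with $E^iM\ne0$. A nonzero module is *pure* if all its nonzero submodules have the same grade. We use the following facts [Le92].

- **(a)** The grade of an extension is the minimum of the grades of its two terms. Every module has a finite filtration with pure factors.
- **(b)** If $j=j(M)$, the kernel of $M\to E^jE^jM$ has grade greater than $j$. A nonzero $M$ is pure of grade $j$ if and only if $E^iE^iM=0$ for all $i\ne j$.
- **(c)** In a descending chain of submodules of $M$, almost all factors have grade greater than $j(M)$.

Central localizations of $\Lambda$ are Auslander–Gorenstein. By (b), a nonzero central localization of a pure module is pure of the same grade.

### 1.3 Harish-Chandra bimodules

For a nonzero left or right $U$-module $M$ with annihilator $I$, put
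$$\gamma(M)=\operatorname{GKdim}U/I,\qquad c(M)=\dim Z/(I\cap Z),\qquad n(M)=\tfrac12\bigl(\gamma(M)-c(M)\bigr).$$
Set $\gamma(0)=c(0)=-\infty$. On an extension, $\gamma$ and $c$ take the maximum of their values on the two terms.

For a prime ideal $P$ we write $\gamma(P),c(P),n(P)$ for the invariants of $U/P$. If $k$ is the fraction field of $Z/(P\cap Z)$, then
$$2n(P)=\operatorname{GKdim}_k\bigl((U/P)\otimes_Zk\bigr).\tag{1}$$
Indeed, $U$ and $U\otimes_Zk$ are Auslander–Gorenstein and Cohen–Macaulay, of dimensions $2N+r$ and $2N$. The module $U/P$ is pure of grade $2N+r-\gamma(P)$. After localization at $P\cap Z$, Rees's lemma expresses this grade as $(r-c(P))+(2N-\operatorname{GKdim}_k)$.

A *Harish-Chandra bimodule* is a finitely generated $U$-bimodule whose adjoint action is locally finite. It is finitely generated on each side, and its isotypic components are finite over $Z$ on each side [Ja].

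Its left and right structures have the same $\gamma$, namely its Gelfand–Kirillov dimension. They also have the same $c$: the image of $Z\otimes Z$ acting on a finite generating sum of isotypic components is finite over both factors. Applying this to $V\otimes U/I$, and noting that $M$ is a summand of $V^*\otimes V\otimes M$, we get
$$\gamma(V\otimes M)=\gamma(M),\qquad c(V\otimes M)=c(M).$$

### 1.4 Chains of prime ideals

For a prime $P$ of $U$, let $h(P)$ be the greatest length of a chain of primes $P=P_0\subset\dots\subset P_l$ with $n(P_i)\ne n(P_{i+1})$ for all $i$. The next statement belongs to the theory of $\operatorname{Spec}U$ developed by Soergel [So]. We give a direct proof.

**Proposition 1.4.1.** *One has $h(P)\le h(\mathfrak g)$.*

*Proof.* Let $z\in Z\setminus P$, and let $P'$ be a prime minimal over $P+zU$. We first show that $n(P')=n(P)$.

By the principal ideal theorem, $P'/P$ has height one. It contains a nonzero central element, so $\gamma(P')=\gamma(P)-1$ by [GL, Theorem 1.4]. Put $\mathfrak q=P'\cap Z$, and let $\mathcal O$ be the localization of $Z/(P\cap Z)$ at $\mathfrak q$. We must show that $\dim\mathcal O=1$. Suppose instead that $\dim\mathcal O\ge2$.

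Put $B=(U/P)\otimes_Z\mathcal O$. Let $B^\sharp$ be the bimodule of elements of $B\otimes_{\mathcal O}\operatorname{Frac}\mathcal O$ that some power of $\mathfrak q$ carries into $B$. The isotypic components of $B$ are finite torsion-free $\mathcal O$-modules. By Grothendieck's finiteness theorem for $H^1_{\mathfrak q}$, those of $B^\sharp$ are finite too.

There are only finitely many simple Harish-Chandra bimodules over $k(\mathfrak q)$ with central character $\mathfrak q$ on both sides [Ja]. Choose an adjoint type in each. The corresponding isotypic components generate $B^\sharp$. Otherwise Nakayama's lemma, applied to a nonzero finitely generated sub-bimodule of the quotient, would give a simple bimodule containing none of these types.

Thus $B^\sharp$ is finitely generated, and $z^aB^\sharp\subset B$ for some $a$. The ideal $I=z^{a+1}B^\sharp$ lies between $z^{a+1}B$ and $zB$, so $P'B$ is minimal over it. By construction $B^\sharp/I$ has no $\mathfrak q$-torsion. Prime avoidance gives $y\in\mathfrak q$ that is regular in $B/I$. A regular element of a noetherian ring lies in no minimal prime, which contradicts $y\in P'$.

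Now let $J\supset P$ be a prime with $c(J)=0$. Repeating the construction with $z\in J$ and $P'\subset J$ gives a prime $J'$ such that
$$P\subset J'\subset J,\qquad c(J')=0,\qquad n(J')=n(P).$$
Given a chain $(P_i)$ as above, start from a maximal ideal containing $P_l$ and apply this downwards. We obtain a strict chain $J_0\subset\dots\subset J_l$ of primes with $c(J_i)=0$. It lifts to a chain of primes of $U\otimes\overline K$ having a central character, and such primes are primitive. ∎

### 1.5 Affinoid enveloping algebras

Fix $m\ge1$ and put $U_0=U(p^m\mathfrak g_0)$. Let $A=A_m$ be its $p$-adic completion with $p$ inverted. This ring is Auslander regular and flat over $U$ on both sides [AW].

Since $S$ is a Frobenius algebra over $Z$, the ring $A\otimes_ZS$ is Auslander–Gorenstein, and grades over it equal grades over $A$. Its localization $A_\lambda$ is Auslander–Gorenstein as well. Modules over $A$ and $A_\lambda$ will be finitely generated.

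A Harish-Chandra bimodule $B$ is generated by a finite-dimensional adjoint submodule. If $V_0$ is a $\mathfrak g_0$-stable lattice in that submodule, then $U_0V_0=V_0U_0$. Hence
$$\widehat B:=A\otimes_UB=B\otimes_UA$$
is an $A$-bimodule, and $B\mapsto\widehat B$ is exact.

In particular $AI=IA$ for every ideal $I$ of $U$. Taking $B=V\otimes U$ defines $V\otimes-$ on $A$-modules. This functor is exact, preserves free modules, and has $V^*\otimes-$ as adjoint on both sides. It therefore preserves grade.

A nonzero module over $A$ or $A_\lambda$ is *homogeneous* if all its nonzero submodules have the same triple $(j,\gamma,c)$, called its *type*. An $A$-module is *prime* if it is pure and all its nonzero submodules have the same annihilator in $U$. That annihilator is then a prime ideal, and the module is homogeneous.

**Lemma 1.5.1.** *Let $M$ be an $A$-module.*

1. *If $M$ is pure (resp. homogeneous), so is $V\otimes M$, with the same grade (resp. type).*
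2. *If $M$ is pure, it has a finite filtration whose factors are prime of grade $j(M)$.*
3. *If $M$ is homogeneous, then $M_\lambda$ is zero or homogeneous of the same type.*

*Proof.* (1) A nonzero submodule $M'\subset V\otimes M$ gives a nonzero map $V^*\otimes M'\to M$. The invariants of $M'$ lie between those of its image and those of $V\otimes M$.

(2) Let $P$ be maximal among the annihilators of nonzero submodules. The submodule $M'$ of elements killed by $P$ is prime. Choose an adjoint submodule $V\subset P$ that generates $P$. The action of $V$ embeds $M/M'$ in $V^*\otimes M$. So $M/M'$ is zero or pure of grade $j(M)$, and we conclude by noetherian induction.

(3) As an $A$-module, $M\otimes_ZS\simeq M^{|W|}$ is homogeneous. A nonzero submodule $M'\subset M_\lambda$ is the localization of a submodule $M''\subset M\otimes_ZS$. After multiplying $M''$ by an element of $S\setminus\lambda$, we may assume that $M''\to M'$ is injective. The two modules then have the same annihilator in $U$, and the same grade by 1.2. ∎

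## 2. A dimension inequality for affinoid enveloping algebras

For a homogeneous $A$-module put
$$\kappa(M)=\dim\mathfrak g-j(M)-n(M).$$
This section proves the following.

**Theorem 2.1.** *Let $M$ be a homogeneous $A$-module.*

1. *The number $\kappa(M)$ is an integer between $0$ and $\dim\mathfrak b$.*
2. *If $M'$ is a homogeneous subquotient of $M$, then $\kappa(M')\le\kappa(M)$.*

The bound $\kappa\ge0$ is an affinoid form of the Gabber–Joseph inequality. We will identify $\dim\mathfrak b-\kappa$ with the grade of a sheaf on the formal flag variety. The proof is completed in 2.5. Until then $\lambda$ is regular and dominant.

### 2.2 Localization

Let $\mathcal D$ be the sheaf on $X$ of torus-invariant differential operators on the basic affine space. It contains $S$ centrally, has global sections $U\otimes_ZS$, and has no higher cohomology. Put $\mathcal D_\lambda=\mathcal D\otimes_SR$.

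By Beilinson–Bernstein [BB], $\Gamma$ is an equivalence from quasi-coherent $\mathcal D_\lambda$-modules to $U_\lambda$-modules. The theorem is usually stated over $k(\lambda)$. Its proof applies over $R$, because the central characters it separates are distinct at the closed point, hence comaximal.

On the flag scheme over $\mathbf Z_p$, let $\mathcal D_0$ be the lattice generated by the functions and by $p^m$ times the invariant vector fields. Its graded ring is a quotient of $\mathcal O\otimes\operatorname{Sym}\mathfrak g_0$. Completing and inverting $p$ gives a coherent sheaf of rings $\widehat{\mathcal D}$ on the formal flag scheme $\mathfrak X$. Its rings of sections on affine opens are Auslander regular [AW].

Put $\widehat{\mathcal D}_\lambda=\widehat{\mathcal D}\otimes_SR$. By a *coherent* $\widehat{\mathcal D}_\lambda$-module we mean the localization of a coherent $\widehat{\mathcal D}$-module. These form an abelian category.

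The proof of the next proposition follows the method of Noot-Huyghe [NH, §2]: generation by induced modules, together with bounded torsion in cohomology. For a fixed central character, see [AW].

**Proposition 2.2.1.**

1. *For every line bundle $\mathcal L$ one has $H^i(\mathfrak X,\widehat{\mathcal D}\otimes\mathcal L)=A\otimes_UH^i(X,\mathcal D\otimes\mathcal L)$.*
2. *Coherent $\widehat{\mathcal D}_\lambda$-modules are acyclic, and $\Gamma$ is an equivalence from them to $A_\lambda$-modules.*

*Proof.* Serre's finiteness theorem, applied to the graded sheaf, shows that the groups $H^i=H^i(\mathcal D_0\otimes\mathcal L)$ are finitely generated over $U_0$. Their $p$-power torsion therefore has bounded exponent. In the exact sequences
$$0\to H^i/p^a\to H^i(\mathcal D_0\otimes\mathcal L/p^a)\to H^{i+1}[p^a]\to0,$$
the right-hand terms form a pro-zero system. Passing to the limit gives (1).

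Let $\mathcal M_0$ be a coherent lattice without $p$-torsion in a coherent $\widehat{\mathcal D}$-module. Then $\mathcal M_0/p$ is a coherent sheaf on a scheme projective over $\operatorname{Spec}\operatorname{Sym}(\mathfrak g_0/p)$. A sufficiently ample twist of it is acyclic and globally generated. Its sections lift modulo all powers of $p$, and the lifts generate by Nakayama's lemma. Thus every coherent module is a quotient of some $(\widehat{\mathcal D}\otimes\mathcal L^{-1})^a$.

By the algebraic theorem, $\mathcal D_\lambda\otimes\mathcal L^{-1}$ is a quotient of a finite free module. So every coherent $\widehat{\mathcal D}_\lambda$-module has a resolution by finite free modules. By (1), $\widehat{\mathcal D}_\lambda$ is acyclic with global sections $A_\lambda$. Since $\mathfrak X$ has finite cohomological dimension, (2) follows. ∎

### 2.3 Two dualities

Let $\mathcal L$ be the line bundle of a weight $\mu$, chosen so dominant that $\lambda'=\mu-\lambda$ is regular and dominant. The ring acting on the right of $\mathcal D_\lambda\otimes\mathcal L$ is opposite to $\mathcal D_{\lambda'}$. Put
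$$T=\Gamma(X,\mathcal D_\lambda\otimes\mathcal L),\qquad\widehat T=A\otimes_UT.$$
Let $M$ be an $A_\lambda$-module and $\mathcal M$ its sheaf. Proposition 2.2.1 for $\lambda$ and $\lambda'$ gives
$$F^iM:=\operatorname{Ext}^i_{A_\lambda}(M,\widehat T)=\Gamma\bigl(\mathfrak X,\mathcal Ext^i(\mathcal M,\widehat{\mathcal D}_\lambda\otimes\mathcal L)\bigr).$$

Let $g(M)$ be the least $i$ with $F^iM\ne0$. It is the minimum of the local grades of $\mathcal M$, so on an extension it is the minimum of its values on the two terms. Define $g$-purity as in 1.2. If $M$ is $g$-pure with $g(M)=i$, then 1.2(b), applied locally, gives $M\hookrightarrow F^iF^iM$. Here the second functor is the one attached to $\lambda'$.

**Lemma 2.3.1.** *If $M\ne0$, then $g(M)\le N+r$.*

*Proof.* On a translate of the big cell, the ring $D$ of sections of $\widehat{\mathcal D}$ is the completed tensor product of a Tate–Weyl algebra in $2N$ generators and a Tate algebra in $r$ variables. We use two results of [AW, §§7–8].

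- By the affinoid Quillen lemma, $S$ acts on a simple $D$-module through a finite extension $K'$ of $K$.
- By Bernstein's inequality, a nonzero finitely generated module over the Tate–Weyl algebra over $K'$ has grade at most $N$.

By Rees's lemma, simple left and right $D$-modules have grade at most $N+r$. The Auslander condition then gives $\operatorname{Ext}^i_D(-,D)=0$ for $i>N+r$. This persists after central localization. ∎

To compare $j$ and $g$ we use bimodules. A *$\lambda$-bimodule* is a bimodule $B^0\otimes_SR$, where $B^0$ is a Harish-Chandra bimodule on which $S$ acts by bimodule endomorphisms extending the left action of $Z$. Examples are $U_\lambda$ and $T$. Replacing $B^0$ by its image in the localization shows that the left and right values of $\gamma$ still agree.

Let $B$ be a $\lambda$-bimodule, and let $I$ be an ideal of $U_\lambda$ that kills $M$. Put $\overline U=U_\lambda/I$ and $\overline A=A_\lambda/IA_\lambda$. Resolve $\overline U$ by bimodules $U_\lambda\otimes V$, which are free on the left. This shows that
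$$C^q=\operatorname{Ext}^q_{U_\lambda}(\overline U,B)$$
is a $\lambda$-bimodule killed on the left by $I$. Completing the resolution gives $\operatorname{Ext}^q_{A_\lambda}(\overline A,\widehat B)=\widehat{C^q}$. We obtain a spectral sequence of right $U$-modules
$$\operatorname{Ext}^i_{\overline A}(M,\widehat{C^q})\Longrightarrow\operatorname{Ext}^{i+q}_{A_\lambda}(M,\widehat B).\tag{2}$$

**Lemma 2.3.2.** *Suppose that $M$ is $g$-pure with $g(M)=i$. Then $\gamma(F^iM)=\gamma(M)$. If $M'\subset M$ satisfies $g(M/M')>i$, then $\gamma(M')=\gamma(M)$. The same holds with $j,E$ in place of $g,F$.*

*Proof.* By (2), the functors $E^i$ and $F^i$ do not increase $\gamma$. The injections $M\hookrightarrow F^iF^iM$ and $F^iM\hookrightarrow F^iM'$ give
$$\gamma(M)\le\gamma(F^iM)\le\gamma(M')\le\gamma(M).$$
The proof for $E$ is identical. ∎

Call an $A_\lambda$-module *special* if it is pure for both $j$ and $g$ and its annihilator in $U_\lambda$ is prime. Every nonzero module has a special submodule: maximize successively $j$, $g$ and the annihilator.

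The shift in the next proposition is the one familiar from the action of the long intertwining functor on cells [BFO].

**Proposition 2.3.3.** *If $M$ is special, then $g(M)=j(M)-N+n(M)$.*

*Proof.* Take $I$ to be the annihilator of $M$, so that $\overline U$ is prime. Call a left or right $U$-module *small* if its $\gamma$ is less than $\gamma(M)$. Small modules are stable under subquotients, extensions and tensoring with $V$.

Consider $\lambda$-bimodules $C$ killed on the left by $I$. Such a $C$ is small exactly when it is a torsion $\overline U$-module. Indeed, a non-torsion module is faithful. A torsion $C$, being finitely generated on the right over $U\otimes R$, is killed by a nonzero ideal of $\overline U$. That ideal meets $U/(I\cap U)$ nontrivially, by incomparability for finite centralizing extensions [MR, Chapter 10].

Let $e(C)$ be the least $i$ such that $\operatorname{Ext}^i_{\overline A}(M,\widehat C)$ is not small. Let $e$ be the minimum of these numbers, attained at $C_0$. It is finite by (2) and 2.3.2. We claim that $e(C)=e$ whenever $C$ is not small.

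By Goldie's theory, $C_0$ modulo torsion embeds, as a left module, in a finite sum of copies of $C$. The maps involved lie in a finite-dimensional adjoint submodule $V$ of $\operatorname{Hom}_{\overline U}(C_0,C)$. Evaluation gives a bimodule map $C_0\to C\otimes V^*$ with small kernel. Its cokernel $C_1$ satisfies $e(C_1)\ge e$. Hence the map
$$\operatorname{Ext}^e_{\overline A}(M,\widehat{C_0})\longrightarrow\operatorname{Ext}^e_{\overline A}(M,\widehat C)\otimes V^*$$
has small kernel. This proves the claim.

Let $q(B)$ be the least $q$ for which $\operatorname{Ext}^q_{U_\lambda}(\overline U,B)$ is not small. Read modulo small modules, (2) shows that the first non-small term of its abutment has degree $e+q(B)$. By 2.3.2,
$$j(M)=e+q(U_\lambda),\qquad g(M)=e+q(T).$$

It remains to compute the two algebraic quantities $q(B)$. Torsion over $\overline U$ can be tested after localization at $\mathfrak p=I\cap R$. Put $k=k(\mathfrak p)$. Both $U_\lambda$ and $T$ are flat over $R$. So Rees's lemma reduces both computations to the field $k$, with the same shift by the height of $\mathfrak p$.

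By (1), the prime ring $\overline U_k=\overline U\otimes_Rk$ has Gelfand–Kirillov dimension $2n$, where $n=n(M)$. Its grade over $U\otimes_Zk$ is therefore $2N-2n$.

The characteristic variety of its localization on $X_k$ is $\mathbf G$-stable and coisotropic, and it maps onto the associated variety of $\overline U_k$ [BoB]. On a component dominating an orbit of dimension $2a$, the symplectic form has generic rank $2a$, since Springer fibres are isotropic. Such a component has dimension $N+a$. The localization therefore has grade $N-n$.

For both grades $\overline U_k$ is pure, since it embeds in a finite sum of copies of any nonzero left ideal. The biduality argument of 2.3.2 then shows that in each case the first nonzero Ext is not torsion. We conclude that
$$q(U_\lambda)-q(T)=(2N-2n)-(N-n)=N-n.\qquad∎$$

### 2.4 Wall-crossing

To pass from special to homogeneous modules we need the wall-crossing functors (compare [BG]). We first construct them over $R$.

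The diagonal action of $Z$ on $V\otimes U_\lambda$ and the action of $R$ on the second factor generate a commutative algebra $C$. The sheaf $V\otimes\mathcal D_\lambda$ has a filtration on whose factors $z\in Z$ acts by $z(x+\nu)\in R$, where $\nu$ runs through the weights of $V$. Thus $C$ and $S\otimes_ZC$ are finite over $R$, and their spectra are unions of sections. For the second algebra these sections are $x\mapsto w(x+\nu)$, with $w\in W$. Since $R$ is local, both algebras are products of local rings.

Let $C_\circ$ be the factor of $C$ at the kernel of $Z\otimes R\to k(\lambda)$, or zero if this point does not occur. Since $S$ is étale over $Z$ at $\lambda$, the factor of $S\otimes_ZC$ at the kernel of $S\otimes R\to k(\lambda)$ is isomorphic to $C_\circ$. This gives a second homomorphism $R\to C_\circ$, which extends the diagonal action of $Z$. It is finite, because each section through that point induces an automorphism of $R$. Define
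$$\theta_VM=C_\circ\otimes_C(V\otimes M),$$
with this second action of $R$. It is an exact functor on $U_\lambda$-modules and on $A_\lambda$-modules, and it commutes with $A\otimes_U-$.

For $A_\lambda$-modules $M$ and $M'$, the ring $R\otimes_KR$ acts on
$$\operatorname{Hom}_A(V\otimes M,M')=\operatorname{Hom}_A(M,V^*\otimes M').$$
Localizing at the kernel of $R\otimes_KR\to k(\lambda)$ selects a direct summand and yields
$$\operatorname{Hom}_{A_\lambda}(\theta_VM,M')=\operatorname{Hom}_{A_\lambda}(M,\theta_{V^*}M').$$
Maps that are linear for the original actions of $R$ belong to this summand. The same adjunction holds over $U_\lambda$, and by exactness it extends to Ext groups.

**Proposition 2.4.1.** *One has $g(\theta_VM)\ge g(M)$.*

*Proof.* Let $\mathcal N$ be the coherent $\mathcal D_\lambda$-module with global sections $\theta_{V^*}T$. It is weakly $\mathbf G$-equivariant. We show that it is locally projective.

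Let $\delta$ be the delta module over $k(\lambda)$ at a point $x\in X(K)$. Its module of sections is an irreducible Verma module, hence also a dual Verma module. So $\theta_V\Gamma(\delta)$ has a filtration by dual Verma modules.

These localize to direct images from Schubert cells. Each such sheaf is the direct image of a quasi-coherent sheaf on an affine open subset, so it is acyclic after any twist. If $\mathcal P$ denotes the localization of $\theta_V\Gamma(\delta)$, adjunction gives
$$\operatorname{Ext}^i(\mathcal N,\delta)=H^i(X,\mathcal L^{-1}\otimes\mathcal P)=0\qquad(i>0).$$

Let $i$ be the largest integer with $\mathcal E=\mathcal Ext^i(\mathcal N,\mathcal D_\lambda)\ne0$, and suppose that $i>0$. Since $\delta$ is supported at a point,
$$\mathcal E\otimes_{\mathcal D_\lambda}\delta=\operatorname{Ext}^i(\mathcal N,\delta)=0.$$
The left side is the fibre of $\mathcal E$ at $x$, reduced modulo $\lambda$. Now $\mathcal E$ is an equivariant quotient of $\mathcal F\otimes\mathcal D_\lambda$ for some homogeneous bundle $\mathcal F$. The weight spaces of its fibre are therefore finite over $R$. By Nakayama's lemma the fibre is zero, and by equivariance $\mathcal E=0$. This contradiction proves local projectivity.

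It follows that the sheaf $\widehat{\mathcal N}$ attached to $\theta_{V^*}\widehat T$ is locally a summand of a finite free $\widehat{\mathcal D}_\lambda$-module. Hence $\mathcal Ext^q(\mathcal M,\widehat{\mathcal N})=0$ for $q<g(M)$. The local-to-global spectral sequence gives
$$F^i(\theta_VM)=\operatorname{Ext}^i_{A_\lambda}(M,\theta_{V^*}\widehat T)=0\qquad(i<g(M)).\qquad∎$$

**Corollary 2.4.2.** *If $M$ is a homogeneous $A_\lambda$-module, then $g(M)=j(M)-N+n(M)$.*

*Proof.* Denote the right side by $g_0$. Applying 2.3.3 to a special submodule gives $g(M)\le g_0$. Let $M_0$ be the largest submodule with $g(M_0)\ge g_0$, and put $Q=M/M_0$.

We show that $\gamma(Q)<\gamma(M)$. If $Q\ne0$, let $i<g_0$ be the largest value of $g$ on its nonzero submodules. Choose a special $Q'\subset Q$ with $g(Q')=i$. Since $j(Q')\ge j(M)$, Proposition 2.3.3 gives $n(Q')<n(M)$. Since also $c(Q')\le c(M)$, we have $\gamma(Q')<\gamma(M)$.

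Let $Q''\supset Q'$ be the largest submodule with $g(Q''/Q')>i$. It is $g$-pure, so $\gamma(Q'')=\gamma(Q')$ by 2.3.2. The quotient $Q/Q''$ has no nonzero submodule with $g>i$, so the argument can be repeated on it. Noetherian induction gives $\gamma(Q)<\gamma(M)$.

Let $I=\operatorname{Ann}_UQ$. By homogeneity, $I$ kills no nonzero submodule of $M$. Choose an adjoint submodule $V\subset I$ that generates $I$. Its action gives an injection $M\to V^*\otimes M_0$ that is linear over $A$ and over $R$. This is an $A_\lambda$-linear injection into $\theta_{V^*}M_0$. By 2.4.1,
$$g(M)\ge g(\theta_{V^*}M_0)\ge g(M_0)\ge g_0.\qquad∎$$

### 2.5 Proof of Theorem 2.1

Let $M'$ be a homogeneous subquotient of $M$, possibly $M$ itself. We first find $V$ and a regular dominant $\lambda$ with $(V\otimes M')_\lambda\ne0$.

Choose a prime of $Z$ minimal over $\operatorname{Ann}_ZM'$, and a dominant prime $\mathfrak p$ of $S$ above it. Then $M''=M'\otimes_Zk(\mathfrak p)$ is nonzero. By [BB], it is the module of sections of its algebraic localization $\mathcal M''$.

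Take an ample line bundle $\mathcal L_\nu$, and put $V=\Gamma(X,\mathcal L_\nu)$ and $\lambda=\mathfrak p+\nu$. Since $\mathcal L_\nu$ is globally generated, the map
$$V\otimes M''\longrightarrow\Gamma(\mathcal L_\nu\otimes\mathcal M'')$$
is nonzero. Every $z\in Z\setminus\lambda$ acts invertibly on the target, so no such $z$ kills $V\otimes M'$. Hence $(V\otimes M')_\lambda\ne0$.

By 1.5.1, the modules $(V\otimes M)_\lambda$ and $(V\otimes M')_\lambda$ are homogeneous, of the same types as $M$ and $M'$. Corollary 2.4.2 gives
$$\kappa(M)=N+r-g\bigl((V\otimes M)_\lambda\bigr),$$
and likewise for $M'$. Assertion (1) follows from 2.3.1. Assertion (2) holds because $g$ does not decrease on subquotients. ∎

## 3. The Krull dimension of the Iwasawa algebra

We return to the group $G$, with split semisimple Lie algebra $\mathfrak g$. Krull dimension is unchanged by finite normalizing extensions [MR, Chapter 10]. So it depends only on the commensurability class of $G$, and is also unchanged by a finite extension of $K$. We may assume that $G=\exp(p^2\mathfrak g_0)\subset\mathbf G(\mathbf Z_p)$.

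### 3.1 The upper bound

We use the following results of Schneider–Teitelbaum [ST], in the form given in [AW, §10]. The ring $KG$ is Auslander–Gorenstein. For each $m\ge1$ there is a crossed product
$$D_m=A_m*(G/G^{p^{m-1}})$$
and a homomorphism $KG\to D_m$ that is flat on both sides. If $M$ is a nonzero finitely generated $KG$-module, then $M_m=D_m\otimes_{KG}M$ is nonzero for some $m$.

The functors $E^i$ over $D_m$ and over $A_m$ agree. By flatness and 1.2(b), if $M$ is pure then $M_m$ is zero or pure of grade $j(M)$ over $A_m$.

For a prime $A_m$-module $Q$ with annihilator $P$, put $\pi(Q)=\kappa(Q)+h(P)$. For a pure $KG$-module $M$, let $\pi(M)$ be the maximum of $\pi(Q)$ over all $m$ and all prime subquotients $Q$ of $M_m$ of grade $j(M)$. Such $Q$ exist by 1.5.1. By 2.1 and 1.4.1, $\pi(M)$ is an integer and
$$0\le\pi(M)\le\dim\mathfrak b+h(\mathfrak g).$$

**Proposition 3.1.1.** *If $M$ is a pure $KG$-module, then $\operatorname{Kdim}M\le\pi(M)$.*

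*Proof.* We first show that $\pi(M')<\pi(M)$ for every pure subquotient $M'$ with $j(M')>j(M)$.

Choose a prime subquotient $Q'$ of some $M'_m$ that realizes $\pi(M')$. By 1.5.1, $M_m$ has a filtration with prime factors of grade $j(M)$. A nonzero submodule of $Q'$ is then a subquotient of one factor $Q$. It has the same grade and annihilator as $Q'$, so we may replace $Q'$ by it. The annihilators $P$ of $Q$ and $P'$ of $Q'$ satisfy $P\subset P'$. There are two cases.

- If $n(P')=n(P)$, then $h(P')\le h(P)$. Also $\kappa(Q')<\kappa(Q)$, because $j(Q')>j(Q)$.
- If $n(P')\ne n(P)$, then $h(P')<h(P)$. Also $\kappa(Q')\le\kappa(Q)$, by Theorem 2.1.

In both cases $\pi(M')=\pi(Q')<\pi(Q)\le\pi(M)$.

Now argue by induction on $\pi(M)$. By 1.2(c), almost all factors of a descending chain in $M$ have grade greater than $j(M)$. Each of these has a finite filtration by pure modules $M'$ as above. Its Krull dimension is therefore less than $\pi(M)$. When $\pi(M)=0$ no such $M'$ exists, so these factors are zero. ∎

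### 3.2 The lower bound

The lower bound is the characteristic zero counterpart of Ardakov's [Ar]. Refining the chain through a Borel subgroup and the standard parabolic subgroups gives algebraic subgroups
$$1=\mathbf H_0\subset\dots\subset\mathbf H_l=\mathbf G_K,\qquad l=\dim\mathfrak b+r,$$
of strictly increasing dimension. Put $H_i=G\cap\mathbf H_i(K)$.

We show by descending induction on $i$ that
$$\operatorname{Kdim}(KG\otimes_{KH_i}\rho)\ge l-i$$
for every nonzero finite-dimensional smooth representation $\rho$ of $H_i$. This is clear for $i=l$.

Let $i<l$, and let $J$ run through a decreasing basis of small open normal subgroups of $H_{i+1}$. The $J$-coinvariants of $KH_{i+1}\otimes_{KH_i}\rho$ have dimension $[H_{i+1}:JH_i]\dim\rho$, which tends to infinity. So this module has an infinite descending chain whose factors are nonzero finite-dimensional smooth representations of $H_{i+1}$. Induction to $G$ is exact, and the claim follows. The case $i=0$ gives $\operatorname{Kdim}KG\ge l$.

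Applying 3.1.1 to the pure module $KG$, we obtain:

**Theorem 3.3.** *Let $p$ be odd, and let $G$ be a compact $p$-adic Lie group whose Lie algebra $\mathfrak g$ is split semisimple of rank $r$. Then*
$$\dim\mathfrak b+r\ \le\ \operatorname{Kdim}KG\ \le\ \dim\mathfrak b+h(\mathfrak g).$$

It remains to evaluate $h(\mathfrak g)$, which is additive over the simple factors.

For a simple factor of rank at most two, the primitive ideals with a given central character embed, as an ordered set, in the set of subsets of the simple integral roots. The embedding is the $\tau$-invariant [Ja]. So such a factor contributes at most its rank.

In general, the associated variety of a primitive ideal is the closure of one nilpotent orbit [Jo], and a strict inclusion of primitive ideals makes this orbit strictly smaller. In classical type, $h(\mathfrak g)$ is therefore at most the length of a chain in the dominance order on partitions of an integer at most $2r+1$. That length is $O(r^{3/2})$ [GK]. Since $\dim\mathfrak b=\frac12(\dim G+r)$, we conclude:

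**Theorem 3.4.** *Keep the hypotheses of Theorem 3.3.*

1. *If all simple factors of $\mathfrak g$ are of type $A_1$, $A_2$, $B_2$ or $G_2$, then $\operatorname{Kdim}KG=\dim\mathfrak b+r$. These factors contribute $3$, $7$, $8$ and $10$ respectively.*
2. *In all cases $\operatorname{Kdim}KG=\frac12\dim G+O(r^{3/2})$, with an absolute implied constant.*
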